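\documentclass[oneside]{amsart}

\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ds}{\mathscr{D}_{\mu}^s}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dL}{\dist_{L^2}}
\newcommand{\dM}{\dist^{M}}
\newcommand{\Ubar}{\overline{\mathcal{U}^s}(e,\varepsilon)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title{A Chord Estimate and the Hydrodynamical Hopf-Rinow Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

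\subjclass[2020]{Primary 58D05; Secondary 35Q31.}
\keywords{Ideal fluids, diffeomorphism groups, least action, metric betweenness, isometric embedding}

\begin{abstract}
Drivas, Heslin and Misio{\l}ek recently characterized, by means of metric betweenness, the existence of shortest Euler flows between all attainable configurations of an ideal fluid on the flat two-torus. We give a short proof of their criterion and of the local minimality theorem on which it rests. Instead of lifting particle paths to the universal cover, we embed the fluid domain in Euclidean space. Winding of paths then plays no role, and local minimality follows from one estimate on chords. The same proof gives local minimality on every closed oriented Riemannian manifold and the criterion on every closed oriented surface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Arnold \cite{arnold}, flows of an ideal fluid have been studied as geodesics of the $L^2$ metric on the group of volume-preserving diffeomorphisms. In the Sobolev class $H^s$ these geodesics solve a smooth ordinary differential equation, by a theorem of Ebin and Marsden \cite{ebinmarsden}. For two-dimensional fluids they exist for all time, by a result going back to Wolibner \cite{wolibner}.

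On a connected finite-dimensional manifold, geodesic completeness would guarantee a shortest geodesic between any two points. The strong hydrodynamical Hopf-Rinow problem asks for the same conclusion for fluids. Shnirelman \cite{shnirelman} showed that it fails in the three-dimensional cube. For the flat torus $\T^2$, Drivas, Heslin and Misio{\l}ek \cite[Theorem~5.1]{DHM} proved that it is equivalent to a condition of betweenness in the sense of Menger \cite{menger}: for each attainable target outside a fixed small closed normal neighborhood of the identity, some point of that neighborhood other than the identity gives equality in the triangle inequality.

Their proof has a local and a global part. The local part \cite[Theorem~3.1]{DHM} shows that geodesics with $H^s$-small initial velocity minimize length among all curves in the group. It applies an argument of Brenier \cite{brenier} to lifts of the particle paths to $\R^n$. Lifts of competing paths need not end at the same point, so each competitor is first modified using the Hodge decomposition and a Galilean change of frame. The pressure Hessian is then controlled by elliptic and $H^s$ energy estimates. The global part prolongs a minimizing geodesic toward the target. Corners are ruled out by the uniqueness of minimizers between nearby points, which is taken from a geodesic convexity theorem \cite[Theorem~3.8]{DHM}.

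In this paper we give a simpler proof of both results. We place the fluid domain isometrically in a Euclidean space; for the torus this is the usual product of round circles. Two paths with the same endpoints then differ by a vector-valued function which vanishes at both ends, whatever their homotopy classes. The acceleration of a particle acquires a normal component, but there is no need to compute it. Lemma~\ref{chord estimate} bounds the pairing of the full acceleration with a chord in terms of its Lipschitz constant alone, and this constant is small because the exponential map is smooth. One integration by parts then gives local minimality, Theorem~\ref{local minimality}. Competitors are never modified, and no further estimate for the Euler equations is required.

The criterion itself is Theorem~\ref{criterion}. Here we rule out corners by measuring the image of a straight segment under the exponential map. As a result, the global part uses neither convexity nor uniqueness of minimizers, and it does not need the nondegeneracy of the geodesic distance. Flatness is not used in either part, so the criterion extends to all closed oriented surfaces. We do not determine whether its two equivalent conditions hold.

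Several of the ideas are borrowed. The formulation of both theorems is that of \cite{DHM}. Expanding the action about a geodesic and cancelling the pressure by incompressibility is Brenier's method \cite{brenier}, see also \cite[Section~2.1]{drivaselgindi}. Gallou\"et and Vialard \cite{gallouetvialard} have already carried that method over to Riemannian manifolds, in their proof of short-time minimality for Camassa-Holm type equations. The chord estimate is an analogue of Federer's inequality for normals to a set of positive reach \cite{federer}. The prolongation argument, which we share with \cite{DHM}, comes from de~Rham's proof of the Hopf-Rinow theorem, cf.\ \cite[Theorem~10.9]{milnor}, and cutting a corner in a chart is likewise a classical device.

Section~\ref{background} fixes notation and lists the classical facts that we use. Section~\ref{local section} treats local minimality, and Section~\ref{global section} the criterion.

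\section{Technical background}\label{background}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\geq2$, with volume form $\mu$ and distance $\dM$, and let $s>\frac n2+1$. We regard $M$ as isometrically embedded in some $\R^N$. For the flat torus $\T^n=\R^n/\Z^n$ we use the embedding
\begin{equation*}
x\mapsto\frac{1}{2\pi}\bigl(\cos2\pi x_1,\sin2\pi x_1,\dots,\cos2\pi x_n,\sin2\pi x_n\bigr)\in\R^{2n},
\end{equation*}
and for other manifolds any embedding provided by Nash's theorem \cite{nash}. There is a constant $\Lambda$ such that
\begin{equation}\label{chord arc}
\dM(y,z)\leq\Lambda\abs{y-z},\qquad y,z\in M.
\end{equation}
On the torus, comparing arc and chord in each circle gives $\Lambda=\frac\pi2$. In general, the ratio $\dM(y,z)/\abs{y-z}$ is continuous off the diagonal and tends to $1$ at the diagonal, so it is bounded by compactness.

Write $\Ds$ for the group of $H^s$ diffeomorphisms of $M$ preserving $\mu$, and $e$ for its identity. We use the following three facts. The first two are due to Ebin and Marsden \cite{ebinmarsden}, together with the Sobolev lemma. The third is the classical global existence theorem \cite{wolibner}; see \cite[Section~2]{DMSY} for this formulation.

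\begin{enumerate}
\item[(A)] $\Ds$ is a Hilbert manifold and a topological group with smooth right translations, and $T_e\Ds$ consists of the divergence-free $H^s$ vector fields. The inclusion of $\Ds$ in $H^s(M,\R^N)$ is smooth, and the latter space embeds continuously in $C^1(M,\R^N)$.
\end{enumerate}

All differences and derivatives below are taken in the linear space $H^s(M,\R^N)$. Since the embedding of $M$ is isometric, the kinetic energy metric is the restriction of the inner product $\ip{V,W}_{L^2}=\int_MV\cdot W\,d\mu$. It is right-invariant. Along a curve in $M$, the covariant acceleration is the tangential part of the acceleration in $\R^N$. We denote tangential parts by $(\cdot)^\top$.

\begin{enumerate}
\item[(B)] The geodesics of this metric are the solutions of a smooth, right-invariant, second-order ordinary differential equation on $\Ds$. They have constant $L^2$ speed and satisfy the Euler equation
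\begin{equation}\label{euler}
\bigl(\ddot\gamma(t)\circ\gamma(t)^{-1}\bigr)^\top=-\nabla p(t)
\end{equation}
for some pressure $p(t)\in C^1(M)$. In particular, the exponential map $\exp_e$ is smooth near $0\in T_e\Ds$, with $d\exp_e(0)=\mathrm{Id}$, and every geodesic satisfies
\begin{equation}\label{restart}
\gamma(T+t)=\exp_e(tu)\circ\gamma(T),\qquad\text{where } u=\dot\gamma(T)\circ\gamma(T)^{-1}.
\end{equation}
\item[(C)] If $n=2$, then $\exp_e$ is defined on all of $T_e\Ds$.
\end{enumerate}

Our remaining conventions agree with \cite{DHM}. A curve in $\Ds$ is \emph{admissible} if it is constant, or piecewise $C^1$ with nonvanishing velocity. Such a curve $\sigma$ can be reparameterized to have constant $L^2$ speed, and its length is $\mathcal L(\sigma)=\int\norm{\dot\sigma}_{L^2}\,dt$. The infimum of the lengths of admissible curves from $\xi$ to $\eta$ is denoted by $\dL(\xi,\eta)$. This function is symmetric and right-invariant and obeys the triangle inequality. We call $\eta$ \emph{attainable} if $\dL(e,\eta)<\infty$. In that case $\xi$ is \emph{metrically between} $e$ and $\eta$ if
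\begin{equation*}
\dL(e,\xi)+\dL(\xi,\eta)=\dL(e,\eta).
\end{equation*}
Finally, we set
\begin{equation*}
B^s(0,r)=\bigl\{u\in T_e\Ds:\norm{u}_{H^s}<r\bigr\},\qquad
\Ubar=\bigl\{\exp_eu:u\in T_e\Ds,\ \norm{u}_{H^s}\leq\varepsilon\bigr\}.
\end{equation*}

\section{Minimality of short geodesics}\label{local section}

The aim of this section is the following statement, which for $M=\T^n$ is \cite[Theorem~3.1]{DHM}.

\begin{theorem}[Local minimality]\label{local minimality}
Let $n\geq2$ and $s>\frac n2+1$. There is $r>0$ with the following property. If $u\in B^s(0,r)$ and $\gamma(t)=\exp_etu$ for $0\leq t\leq1$, then every admissible curve $\sigma$ in $\Ds$ from $e$ to $\exp_eu$ satisfies $\mathcal L(\sigma)\geq\mathcal L(\gamma)$, with equality only if $\sigma$ is a reparameterization of $\gamma$. In particular,
\begin{equation*}
\dL(e,\exp_eu)=\norm{u}_{L^2}.
\end{equation*}
\end{theorem}

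The proof rests on the fact that the acceleration of a geodesic makes only a quadratic contribution along any chord of $\Ds$, however far away the other end of the chord may be.

\begin{lemma}[Chord estimate]\label{chord estimate}
Let $\gamma$ be a geodesic and fix a time $t$. Suppose that the map $a=\ddot\gamma(t)\circ\gamma(t)^{-1}:M\to\R^N$ is $K$-Lipschitz with respect to $\dM$. Then for every $\xi\in\Ds$ we have
\begin{equation*}
2\ip{\ddot\gamma(t),\xi-\gamma(t)}_{L^2}\leq K\Lambda^2\norm{\xi-\gamma(t)}_{L^2}^2.
\end{equation*}
\end{lemma}

\begin{proof}
Write $p=p(t)$. Given $y,z\in M$, let $c:[0,1]\to M$ be a shortest path from $y$ to $z$, with constant speed $\rho=\dM(y,z)$. As $\dot c$ is tangent to $M$, equation \eqref{euler} gives $\frac{d}{d\theta}p(c)=-a(c)\cdot\dot c$. Hence, by \eqref{chord arc},
\begin{equation*}
p(z)-p(y)+a(y)\cdot(z-y)=\int_0^1\bigl(a(y)-a(c(\theta))\bigr)\cdot\dot c(\theta)\,d\theta
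\leq\int_0^1K\theta\rho^2\,d\theta\leq\frac{K\Lambda^2}{2}\abs{z-y}^2.
\end{equation*}
Put $y=\gamma(t,x)$ and $z=\xi(x)$ and integrate over $x\in M$. The two pressure terms cancel because $\gamma(t)$ and $\xi$ both preserve $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local minimality}]
By (A) and (B), on a small ball $B^s(0,r)$ the second derivative of $\exp_e$, as a map into $H^s(M,\R^N)$, is bounded. Since inversion is continuous and $H^s\subset C^1$, we may also assume that $(\exp_ev)^{-1}:M\to M$ is $2$-Lipschitz for each $v$ in this ball. For $u\in B^s(0,r)$ and $0\leq t\leq1$ we have
\begin{equation*}
\ddot\gamma(t)=d^2\exp_e(tu)(u,u).
\end{equation*}
Thus $\ddot\gamma(t)$ has Lipschitz constant at most $C\norm{u}_{H^s}^2$, with $C$ independent of $u$ and $t$, and Lemma~\ref{chord estimate} applies with $K=2C\norm{u}_{H^s}^2$. Decrease $r$ so that $K\Lambda^2\leq\frac12$ on the whole ball.

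Parameterize $\sigma$ on $[0,1]$ with constant speed and set
\begin{equation*}
w=\sigma-\gamma,\qquad E=\int_0^1\norm{\dot w}_{L^2}^2\,dt.
\end{equation*}
Then $w(0)=w(1)=0$, and $\norm{w(t)}_{L^2}^2\leq E$ by the Cauchy-Schwarz inequality. Integrating by parts and applying Lemma~\ref{chord estimate} with $\xi=\sigma(t)$, we find
\begin{align*}
\mathcal L(\sigma)^2-\mathcal L(\gamma)^2
&=\int_0^1\bigl(\norm{\dot\gamma+\dot w}_{L^2}^2-\norm{\dot\gamma}_{L^2}^2\bigr)\,dt\\
&=E-2\int_0^1\ip{\ddot\gamma,w}_{L^2}\,dt
\ \geq\ E-\frac12\int_0^1\norm{w}_{L^2}^2\,dt\ \geq\ \frac E2.
\end{align*}
Therefore $\mathcal L(\sigma)\geq\mathcal L(\gamma)=\norm{u}_{L^2}$, and equality forces $E=0$, that is, $\sigma=\gamma$.
\end{proof}

\begin{remark}
A condition on the pressure alone cannot give minimality on the torus, since a fast translation has no pressure and is not minimizing. This is why \cite{DHM} must treat winding separately. The constant $K$ does detect such flows. After the embedding, translation at speed $V$ along an axis is a circular motion, and its acceleration has Lipschitz constant $4\pi^2V^2$.
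\end{remark}

\section{The betweenness criterion}\label{global section}

We now turn to the main result.

\begin{theorem}[Betweenness criterion]\label{criterion}
Let $M$ be $\T^2$, or any other closed, connected, oriented Riemannian surface, and let $s>2$. Let $\varepsilon>0$ be any number such that
\begin{equation}\label{radius}
\dL(e,\exp_eu)=\norm{u}_{L^2}\qquad\text{for all } u\in T_e\Ds \text{ with }\norm{u}_{H^s}\leq\varepsilon.
\end{equation}
Then the following two conditions are equivalent.
\begin{enumerate}
\item[(i)] For each attainable $\eta\notin\Ubar$, some point of $\Ubar\setminus\{e\}$ is metrically between $e$ and $\eta$.
\item[(ii)] Each attainable $\eta\notin\Ubar$ is joined to $e$ by a geodesic of length $\dL(e,\eta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{local minimality}, condition \eqref{radius} holds for every $\varepsilon<r$. In \cite[Theorem~5.1]{DHM} the radius $\varepsilon$ is required to be smaller than that of some ball on which local minimality holds. Every such $\varepsilon$ satisfies \eqref{radius}, so that result is contained in Theorem~\ref{criterion}. The dimension enters the proof only through (C).
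\end{remark}

Besides \eqref{radius}, we need only a first-order upper bound for the distance.

\begin{lemma}\label{corner}
For all $a,b\in T_e\Ds$ we have
\begin{equation*}
\dL(\exp_eta,\exp_etb)\leq t\norm{b-a}_{L^2}+o(t)\qquad\text{as }t\to0^+.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $a\neq b$. The curve $\theta\mapsto\exp_e\bigl(ta+t\theta(b-a)\bigr)$, $0\leq\theta\leq1$, joins the two points. Since $d\exp_e$ is continuous and $d\exp_e(0)=\mathrm{Id}$, its velocity is $t(b-a)+o(t)$ in $H^s(M,\R^N)$, uniformly in $\theta$. For small $t$ it is therefore admissible, with length $t\norm{b-a}_{L^2}+o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that (ii) holds, and let $t\mapsto\exp_etu$, $0\leq t\leq1$, be a minimizing geodesic ending at $\eta\notin\Ubar$. Then $\norm{u}_{H^s}>\varepsilon$. Put $\tau=\varepsilon/\norm{u}_{H^s}$. The point $\exp_e\tau u$ belongs to $\Ubar$ and differs from $e$ by \eqref{radius}. It lies on a minimizing curve, so it is metrically between $e$ and $\eta$. This proves (i).

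Conversely, suppose that (i) holds. Fix an attainable $\eta\notin\Ubar$ and put $f(\varphi)=\dL(\varphi,\eta)$ for attainable $\varphi$. Along a unit-speed geodesic $c$ through an attainable point, the triangle inequality shows that $t\mapsto f(c(t))+t$ is continuous and nondecreasing. We say that $c$ \emph{descends} on an interval if this function is constant there. It is enough that its values at the two endpoints agree.

We first claim that for every attainable $\varphi\neq\eta$ there are $\delta>0$ and $v\in T_e\Ds$ with $\norm{v}_{L^2}=1$ such that $t\mapsto\exp_e(tv)\circ\varphi$ descends on $[0,\delta]$. Indeed, $\eta'=\eta\circ\varphi^{-1}$ is attainable and differs from $e$, so some $\xi\in\Ubar\setminus\{e\}$ is metrically between $e$ and $\eta'$: take $\xi=\eta'$ if $\eta'\in\Ubar$, and use (i) otherwise. Write $\xi=\exp_e\delta v$ with $\delta>0$, $\norm{v}_{L^2}=1$ and $\norm{\delta v}_{H^s}\leq\varepsilon$. By \eqref{radius} and right-invariance,
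\begin{equation*}
f(\xi\circ\varphi)+\delta=\dL(\xi,\eta')+\dL(e,\xi)=\dL(e,\eta')=f(\varphi),
\end{equation*}
which proves the claim.

Let $\gamma$ be the geodesic that the claim provides for $\varphi=e$. By (C) it is defined for all time. Since $f$ is nonnegative and $f\circ\gamma$ is continuous, there is a largest $T>0$ such that $\gamma$ descends on $[0,T]$. Suppose that $\varphi=\gamma(T)$ differs from $\eta$, and take $v$ and $\delta$ from the claim for this $\varphi$. By \eqref{restart} we have $\gamma(T+t)=\exp_e(tu)\circ\varphi$ with $\norm{u}_{L^2}=1$. For small $t>0$, descent along the two geodesics, right-invariance and Lemma~\ref{corner} give
\begin{equation*}
2t=f\bigl(\exp_e(-tu)\circ\varphi\bigr)-f\bigl(\exp_e(tv)\circ\varphi\bigr)
\leq\dL\bigl(\exp_e(-tu),\exp_e(tv)\bigr)\leq t\norm{u+v}_{L^2}+o(t).
\end{equation*}
Hence $\norm{u+v}_{L^2}\geq2$, and $\norm{u-v}_{L^2}^2=4-\norm{u+v}_{L^2}^2\leq0$. So $u=v$, and $\gamma$ descends on $[0,T+\delta]$, contrary to the choice of $T$.

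It follows that $\gamma(T)=\eta$. The length of $\gamma|_{[0,T]}$ is $T=f(e)-f(\eta)=\dL(e,\eta)$, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold}
V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{brenier}
Y.~Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. \textbf{2} (1989), 225--255.

\bibitem{drivaselgindi}
T.~D. Drivas and T.~M. Elgindi, \emph{Singularity formation in the incompressible Euler equation in finite and infinite time}, EMS Surv. Math. Sci. \textbf{10} (2023), 1--100; arXiv:2203.17221.

\bibitem{DHM}
T.~D. Drivas, P.~Heslin, and G.~Misio{\l}ek, \emph{Distance geometry and a hydrodynamical Hopf-Rinow criterion}, preprint (2026), arXiv:2610.03926.

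\bibitem{DMSY}
T.~D. Drivas, G.~Misio{\l}ek, B.~Shi, and T.~Yoneda, \emph{Conjugate and cut points in ideal fluid motion}, Ann. Math. Qu\'ebec \textbf{46} (2022), 207--225; arXiv:2105.11869.

\bibitem{ebinmarsden}
D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{federer}
H.~Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{gallouetvialard}
T.~Gallou\"et and F.-X. Vialard, \emph{The Camassa-Holm equation as an incompressible Euler equation: a geometric point of view}, J. Differential Equations \textbf{264} (2018), 4199--4234; arXiv:1609.04006.

\bibitem{menger}
K.~Menger, \emph{Untersuchungen \"uber allgemeine Metrik}, Math. Ann. \textbf{100} (1928), 75--163.

\bibitem{milnor}
J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies, vol.~51, Princeton University Press, 1963.

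\bibitem{nash}
J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{shnirelman}
A.~I. Shnirelman, \emph{The geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid}, Mat. Sb. \textbf{128(170)} (1985), 82--109.

\bibitem{wolibner}
W.~Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

\end{thebibliography}

\end{document}
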